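# Higher Semiadditivity from Coderelictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A codereliction is the map which expresses differentiation in a model of Differential Linear Logic, and it is known to force the existence of finite sums of maps. We determine what it forces in stable homotopy theory. We consider the stable ∞-categorical models of Linear Logic whose linear maps are exactly the infinite loop maps, such as $\Sigma^\infty_+\Omega^\infty$ on spectra and its localizations. We show that a codereliction makes all Tate constructions vanish, so that maps can be summed over finite groupoids. We then give a classification. A compactly generated $p$-local category underlies such a model with a codereliction if and only if it is ∞-semiadditive, if and only if it is a product of $T(n)$-local categories. In positive height, every such model has a codereliction. In particular, the $K(n)$-local and $T(n)$-local stable homotopy categories, for $n\ge1$, are differential linear categories in which every continuous map is smooth.

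*Keywords:* Differential Linear Logic, Codereliction, Higher Semiadditivity, Goodwillie Calculus, Chromatic Homotopy Theory.

## 1. Introduction

Differential Linear Logic [ER06] extends Linear Logic with rules for differentiating proofs. Its models are the differential linear categories [BCS06, Fio07, BCLS20], in which differentiation is encoded by a natural section of the dereliction $\varepsilon:{!A}\to A$, called the codereliction. Lemay [Lem26] proved two basic facts about coderelictions. They are unique, so being differential is a property of a model of Linear Logic. They also constrain the underlying category: together with a bialgebra structure, a codereliction produces finite sums of maps. Uniqueness can fail for modalities which are not monoidal [Vie25].

One would therefore like to know which models have this property, and how much more it says about the underlying category. These questions are especially natural for the ∞-categorical models of Linear Logic [HM25], where finite sums are only the first level of a hierarchy. An ∞-category is *$m$-semiadditive* if families of maps can be summed over spaces with finite homotopy groups in degrees at most $m$, and none above [HL13]. The case $m=0$ gives finite sums, and the case $m=1$ gives sums over finite groupoids.

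We work with stable ∞-categories, so finite sums are given and the question is about $m\ge1$. The basic example is the modality $\Sigma^\infty_+\Omega^\infty$ on spectra. Its non-linear maps are all continuous maps between infinite loop spaces, and its linear maps are the infinite loop maps. We call a model with the latter property a *Goodwillie model* (Sec 2), since it says that the dereliction is the Goodwillie derivative of the modality. It is the homotopical form of the condition that additive maps are linear.

The main result of this paper classifies the categories which underlie a Goodwillie model with a codereliction (Thm 7.2). Among compactly generated $p$-local categories, they are exactly the 1-semiadditive ones, exactly the ∞-semiadditive ones, and exactly the products of $T(n)$-local categories for $n\ge0$. So the axioms of differentiation single out the layers of chromatic homotopy theory, with characteristic zero as the layer $n=0$. Moreover, if there is no rational part, then having a codereliction does not depend on the Goodwillie model at all. It is a property of the underlying category.

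The proof has two main parts. First, in every Goodwillie model, a codereliction forces 1-semiadditivity (Thm 3.1). The idea is to differentiate Fermat's congruence $x^p\equiv x$. Second, we construct a codereliction, chain rule included, from a single morphism (Thm 5.1). This gives a new family of differential linear categories, namely all Goodwillie models on $T(n)$-local categories with $n\ge1$ (Cor 5.2). We also show that free exponential modalities are Goodwillie models in every height (Thm 6.2).

For localizations of spectra, several ingredients are known in another language. The section of $\Sigma^\infty\Omega^\infty\to\mathrm{id}$ after $T(n)$-localization is due to Bousfield and Kuhn [Bou01, Kuh08]. Rezk's logarithmic element is uniquely characterized by two identities [Rez06, Sec 9], which are the linear rule and the monoidal rule at the unit object. Clausen and Mathew [CM17] deduce Tate vanishing from a Bousfield–Kuhn functor. Carmeli, Schlank and Yanovski [CSY22] prove the converse for non-rational localizations at ring spectra. Our proof of Thm 3.1 combines the Tate diagonal of [NS18] with the use of power operations in Segal's proof of the Kahn–Priddy theorem [Seg74]. Nilpotence arguments related to those of Sec 4 appear in [Heu21, Shi24]. What is new here is the link with Differential Linear Logic, the two theorems for arbitrary Goodwillie models, and the resulting classification.

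**Outline:** Section 2 sets up stable models and states the results from homotopy theory that we use. Section 3 proves Tate vanishing. Section 4 splits off the linear part of the modality, and Section 5 uses this to build coderelictions. Section 6 treats free exponential modalities. Section 7 contains the classification.

## 2. Stable Models of Linear Logic

We use ∞-categories as in [Lur17]. We write $[A,B]$ for homotopy classes of maps and compose from right to left. Equations between maps hold up to homotopy. Unless stated otherwise, a natural transformation is a map in the ∞-category of functors. A set of objects $V$ **generates** a stable presentable ∞-category if $[\Sigma^iV,A]=0$ for all $V$ and $i$ implies $A=0$. Such a category is tensored over spectra.

A **stable model** consists of a stable presentably symmetric monoidal ∞-category $(\mathcal C,\otimes,I)$, an ∞-category $\mathcal X$ with finite products, and a symmetric monoidal functor $F:(\mathcal X,\times)\to(\mathcal C,\otimes)$ with a right adjoint $G$. The comonad $({!}=FG,\delta,\varepsilon)$ is lax symmetric monoidal, with structure maps $\mathsf m$ and $\mathsf m_I$, and $\varepsilon$ is monoidal.

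Passing to homotopy categories gives a linear-non-linear adjunction, and hence a monoidal coalgebra modality on $\mathrm{Ho}(\mathcal C)$ [Ben95]. Its non-linear maps ${!A}\to B$ are the maps $GA\to GB$. Each $GA$ is an Abelian group in $\mathrm{Ho}(\mathcal X)$. Applying $F$ to its addition and zero gives the cocontraction $\nabla_A$ and the coweakening $\mathsf u_A$.

A **codereliction** is a transformation $\eta_A:A\to{!A}$, natural on $\mathrm{Ho}(\mathcal C)$, which satisfies the linear, monoidal and chain rules:
$$\varepsilon_A\eta_A=1,\qquad \mathsf m(\eta_A\otimes1_{!B})=\eta_{A\otimes B}(1_A\otimes\varepsilon_B),\qquad \delta_A\eta_A=\nabla_{!A}(\delta_A\mathsf u_A\otimes\eta_{!A}\eta_A).$$
The constant and Leibniz rules follow from these [BCLS20, Cor 5], and $\eta$ is unique [Lem26, Thm 8.3]. We call the model **differential** if it has a codereliction, that is, if $\mathrm{Ho}(\mathcal C)$ is a differential linear category.

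We need a little Goodwillie calculus [Goo03]. A functor $M$ between stable ∞-categories is **reduced** if $M(0)=0$. Every functor is naturally the sum of a constant functor and a reduced one. In particular ${!}=I\oplus\overline{!}$ with $\overline{!}$ reduced, and $\varepsilon$ vanishes on the summand $I$.

Applying a reduced functor to the square defining $\Sigma A$ gives the **assembly map** $a:\Sigma M(A)\to M(\Sigma A)$. For $x:W\to M(A)$, we write $a(x):\Sigma W\to M(\Sigma A)$ for $a\circ\Sigma x$. Assembly maps have the following standard properties.

- **[A.1]** They commute with natural transformations between reduced functors.
- **[A.2]** For a composite $NM$, the $k$-fold assembly map is $N(a^k)\circ a^k$.
- **[A.3]** For the pointwise tensor power $M^{\otimes j}$, the assembly map factors through the diagonal $S^1\to S^j$. So it is null when $j\ge2$.

Assembly maps form a sequence of functors
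$$\cdots\to\Sigma M\Sigma^{-1}\to M\to\Sigma^{-1}M\Sigma\to\cdots.$$
Its colimit is the **derivative** $P_1M$, and its limit is the **coderivative** $P^1M$. We call $M$ **stable** if $a$ is invertible.

**Lemma 2.1.** *Let $L$ be stable and $M$ reduced. Every natural transformation $M\to L$ factors through $P_1M$. If $P^1M=0$, then the space of natural transformations $L\to M$ is contractible.*

*Proof.* Both $P_1$ and $P^1$ are functorial, and $P^1L\to L\to P_1L$ are invertible. This gives the first claim. It also shows that every transformation $\Sigma^iL\to M$ factors through $P^1M$, which gives the second. ∎

A **Goodwillie model** is a stable model for which $P_1\varepsilon:P_1\overline{!}\to\mathrm{id}$ is invertible. Maps $\overline{!}A\to B$ are the pointed maps $GA\to GB$. So the condition says that
$$\mathrm{Map}(A,B)\to\lim_k\mathrm{Map}_*(G\Sigma^kA,G\Sigma^kB)$$
is an equivalence. In other words, the linear maps are exactly the infinite loop maps.

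**Example 2.2.** Let $\mathcal C$ be an accessible exact localization of the ∞-category $\mathrm{Sp}$ of spectra. The **standard model** on $\mathcal C$ has $\mathcal X$ the ∞-category of spaces, $F$ the localization of $\Sigma^\infty_+$, and $G=\Omega^\infty$. It is a Goodwillie model because every spectrum $A$ is the colimit of the spectra $\Sigma^{-k}\Sigma^\infty\Omega^\infty\Sigma^kA$. The same holds for sheaves of spectra on an ∞-topos, and for their symmetric monoidal exact localizations.

For $x:W\to{!A}$ and $y:W'\to{!B}$, write $x\cdot y=\mathsf m(x\otimes y)$. This product makes ${!I}$ a commutative algebra, and makes the functor $!$ a module over it. So the commutative ring $R=[I,{!I}]$, whose unit is $1=\mathsf m_I$, acts on $!$ by natural transformations.

The element $\mathsf u_I\in R$ acts as ${!}(0)$, which is the projection onto the constant summand. Thus $\overline 1=1-\mathsf u_I$ is an idempotent with image $\overline{!}$, and $[I,\overline{!}I]=\overline1R$. Since $\varepsilon$ is monoidal, $\varepsilon(x\cdot y)=\varepsilon(x)\otimes\varepsilon(y)$. Multiplication by a fixed element is a natural transformation. So for $x$ and $y$ with values in reduced summands, [A.1] gives
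$$a(x\cdot y)=a(x)\cdot y=x\cdot a(y),\tag{2.1}$$
up to the symmetry which moves the suspension coordinate.

We next recall higher semiadditivity. If a finite group $\Gamma$ acts on $A\in\mathcal C$, the **Tate construction** $A^{t\Gamma}$ is the cofiber of the norm $A_{h\Gamma}\to A^{h\Gamma}$. It vanishes on induced objects, and $\mathrm{can}:(-)^{h\Gamma}\to(-)^{t\Gamma}$ is a lax monoidal transformation [NS18, Sec I.3], [Rak26]. The category $\mathcal C$ is **1-semiadditive** if all these Tate constructions vanish. It is **∞-semiadditive** if the analogous norms are invertible for all $\pi$-finite spaces [HL13].

Lastly, fix a prime $p$. Let $K(n)$ be Morava $K$-theory, let $T(n)$ be the telescope of a $v_n$-self map on a finite spectrum of type $n$, and let $T(0)=H\mathbb Q$. A presentable ∞-category is **$T(n)$-local** if it is a module over $\mathrm{Sp}_{T(n)}$. Equivalently, it is stable with $T(n)$-local mapping spectra [CSY21, Sec 5]. Both $\mathrm{Sp}_{T(n)}$ and $\mathrm{Sp}_{K(n)}$ are examples. We use the following results.

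- **[C.1]** For $n\ge1$ and every spectrum $Y$, the counit $c:\Sigma^\infty\Omega^\infty Y\to Y$ has a section after $T(n)$-localization [Bou01, Kuh08].
- **[C.2]** Finite $p$-local spectra of every type $n$ exist, and each localizes to a compact generator of $\mathrm{Sp}_{T(n)}$ (see [HS98, Kuh08]).
- **[C.3]** Let $f$ be a map of finite $p$-local spectra and $Z$ a finite $p$-local spectrum. If $K(j)_*(f\otimes Z)=0$ for all $0\le j\le\infty$, then $f^{\otimes k}\otimes Z$ is null for some $k$ [HS98, Cor 2.5].
- **[C.4]** $T(n)$-local categories are ∞-semiadditive [CSY22, Thm A].
- **[C.5]** If $\mathcal C$ is $p$-local and 1-semiadditive, then $L_n^f\mathrm{Sp}\otimes\mathcal C\simeq\prod_{k\le n}\mathrm{Sp}_{T(k)}\otimes\mathcal C$ [CSY21, Thm G]. The left side is the smashing localization of $\mathcal C$ consisting of the objects killed by a finite spectrum of type $n+1$.
- **[C.6]** For a non-zero $p$-local homotopy ring spectrum $E$, the category $\mathrm{Sp}_E$ is 1-semiadditive if and only if $\mathrm{Sp}_{K(n)}\subseteq\mathrm{Sp}_E\subseteq\mathrm{Sp}_{T(n)}$ for some $n\ge0$ [CSY22, Thm B].

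## 3. Tate Vanishing

The first half of the classification uses only one component of the codereliction. The dereliction always has a section at $I$, namely $\mathsf m_I$, so we look one dimension lower. A **loop section** of a stable model is a map
$$t:\Sigma^{-1}I\to\overline{!}(\Sigma^{-1}I)\qquad\text{with}\qquad\varepsilon t=1.$$
We always write $s=a(t)\in\overline1R$, so that $\varepsilon(s)=1$. A differential model has a loop section, obtained by projecting $\eta_{\Sigma^{-1}I}$ to the reduced summand.

**Theorem 3.1.** *If a Goodwillie model has a loop section, and in particular if it is differential, then $\mathcal C$ is 1-semiadditive.*

*Proof.* Let $p$ be any prime. Applying $F$ to the $C_p$-equivariant diagonal $GA\to(GA)^p$, and composing with $\varepsilon^{\otimes p}$, gives the natural $p$-th power map
$$\varphi_A:{!A}\to(A^{\otimes p})^{hC_p}.$$
Its target is reduced, so it vanishes on the constant summand. At $A=I$ it sends $\mathsf m_I$, and hence also $\overline1$, to the unit $1$ of the ring $[I,I^{hC_p}]$.

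We first show that $x^p=x$ in the Tate construction. The functor $T(A)=(A^{\otimes p})^{tC_p}$ is stable. Indeed, its assembly map is induced by the equivariant diagonal $S^1\to S^p$, whose cofiber is built from finitely many free cells. By Lemma 2.1 and the Goodwillie condition, there is therefore a natural transformation $\tau:\mathrm{id}\to T$ with
$$\mathrm{can}\circ\varphi=\tau\circ\varepsilon\quad\text{on }\overline{!}.$$
Both $\overline1$ and $s$ have dereliction $1$. Hence
$$\mathrm{can}(\varphi(s))=\tau_I=\mathrm{can}(\varphi(\overline1))=\mathrm{can}(1).$$
So $w=1-\varphi(s)\in[I,I^{hC_p}]$ satisfies $\mathrm{can}(w)=0$.

Now forget the action, so that $\varphi$ becomes a natural transformation $\overline{!}\to(-)^{\otimes p}$. By [A.1] and [A.3], it sends $s=a(t)$ to $a(\varphi(t))=0$. Thus $w$ is an endomorphism of the unit of $\mathrm{Fun}(BC_p,\mathcal C)$ whose underlying map is the identity, and so $w$ is invertible. Since $\mathrm{can}(w)=0$, the ring $I^{tC_p}$ is zero. Every $A^{tC_p}$ is a module over it, and so is zero.

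The passage to other groups is standard. If $C_p$ is central in $\Gamma$, the norm of $\Gamma$ is the composite of the norms of $C_p$ and $\Gamma/C_p$. This handles $p$-groups by induction. For a general $\Gamma$, the unit is then a norm for each Sylow subgroup $P$. Its transfer to $[I,I^{h\Gamma}]$ is a norm with underlying map $[\Gamma:P]$. These indices have greatest common divisor $1$, so some norm is invertible. We conclude as before that the Tate constructions for $\Gamma$ vanish. ∎

**Corollary 3.2.** *No Goodwillie model on $\mathrm{Sp}$ is differential. If the derived ∞-category of a commutative ring $k$ underlies a differential Goodwillie model, then $k$ is a $\mathbb Q$-algebra.*

*Proof.* We have $\pi_0(k^{tC_p})=k/p$ for every prime $p$. Also, the ring $\mathbb S^{tC_p}$ maps to the non-zero ring $\mathbb F_p^{tC_p}$. ∎

## 4. Convergent Sections

We now work towards a converse. The codereliction at $I$ will be the limit of the powers of $s$, so we need a condition which makes this limit exist. We call a loop section **convergent** if $\mathcal C$ is generated by a set of objects $V$, each of which satisfies
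$$V\otimes a^k(\overline1-s)=0\quad\text{for some }k\ge1.$$
Here $k$ may depend on $V$. The next result does not assume the Goodwillie condition.

**Proposition 4.1.** *Suppose that a stable model has a convergent loop section. Then there is an idempotent $e\in\overline1R$ with $\varepsilon(e)=1$ which has the following properties. Writing $\overline{!}=L\oplus N$ for the images of $e$ and $\overline1-e$:*

1. *$L$ is stable;*
2. *$P_1N=0$;*
3. *$P^1(NM)=0$ for every reduced endofunctor $M$.*

*In particular, the model is Goodwillie if and only if $\varepsilon:L\to\mathrm{id}$ is invertible.*

*Proof.* By (2.1), for every $y:W\to\overline{!}A$ we have
$$s\cdot y=a(t\cdot y)=t\cdot a(y),\tag{4.1}$$
up to canonical isomorphisms of the source and target. Iterating, $s^k\cdot y=t^k\cdot a^k(y)$. Take $y=\overline1-s$, and let $V$ and $k$ be as in the definition of convergence. Since $s\overline1=s$, we obtain $V\otimes s^k(1-s)=0$. It follows that $s^k(1-s)$ acts as zero on each group $[\Sigma^iV,{!I}]$. The polynomials $s^k$ and $1-s$ generate the unit ideal of $\mathbb Z[s]$, so
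$$[\Sigma^iV,{!I}]=\ker(1-s)\oplus\ker(s^k).\tag{4.2}$$
On the first summand $s$ is the identity. On the second, $s$ is nilpotent and $1-s$ is invertible.

We first construct $e$. In the category of $!I$-modules, form the limits
$$H_1=\lim\big(\cdots\xrightarrow{s}{!I}\xrightarrow{s}{!I}\big),\qquad H_0=\lim\big(\cdots\xrightarrow{1-s}{!I}\xrightarrow{1-s}{!I}\big).$$
Applying $[\Sigma^iV,-]$ to these towers gives Mittag-Leffler towers, whose limits are the two summands of (4.2). By the Milnor sequence, and because the objects $V$ generate, $H_1\oplus H_0\to{!I}$ is an isomorphism of modules. The projection onto $H_1$ is multiplication by an idempotent $e\in R$. Since $s$ is invertible on $H_1$ and $1-s$ is invertible on $H_0$, we have
$$e\in sR,\qquad 1-e\in(1-s)R.$$
Therefore $e\in\overline1R$, $\varepsilon(e)=1$, and $\overline1-e\in(\overline1-s)R$. Idempotents split in the homotopy category of $\mathrm{Fun}(\mathcal C,\mathcal C)$, since it has countable sums. This gives $L$ and $N$.

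For (1), note that $s$ acts invertibly on $L$, because $e\in sR$. Take $y$ to be the identity in (4.1). The first equality shows that $a:\Sigma L(\Sigma^{-1}A)\to L(A)$ is a split epimorphism. The second shows that $a:\Sigma L(A)\to L(\Sigma A)$ is a split monomorphism. As $A$ is arbitrary, $a$ is invertible.

For the remaining claims, (2.1) and $\overline1-e\in(\overline1-s)R$ give $V\otimes a^k(\overline1-e)=0$. Also, every $y:W\to N(A)$ satisfies
$$a^k(y)=a^k\big((\overline1-e)\cdot y\big)=a^k(\overline1-e)\cdot y.\tag{4.3}$$

For (2), take $y$ to be the identity in (4.3). Then the $k$-fold assembly map of $N$ becomes null after tensoring with $V$, for every $A$. So $V\otimes P_1N(A)=0$. The objects $V$ generate $\mathcal C$ under shifts and colimits, and hence $I\otimes P_1N(A)=0$.

For (3), take $W=\Sigma^iV$ in (4.3). Then the $k$-fold assembly map of $N$ induces zero on $[\Sigma^iV,-]$, for every $A$ and $i$. By [A.2], the same holds for $NM$. So applying $[\Sigma^iV,-]$ to the tower defining $P^1(NM)(A)$ gives a tower in which all $k$-fold composites are zero. Its $\lim$ and $\lim^1$ vanish, and hence $P^1(NM)(A)=0$.

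Finally, (1) and (2) show that $L\to P_1\overline{!}$ is invertible. This identifies $P_1\varepsilon$ with $\varepsilon:L\to\mathrm{id}$. ∎

There are two main sources of convergent sections.

**Lemma 4.2.** *In a Goodwillie model with $\mathcal C$ compactly generated, every loop section is convergent.*

*Proof.* Since $\varepsilon(\overline1-s)=0$, the element $\overline1-s$ becomes zero in $P_1\overline{!}(I)\simeq I$. So for a compact $V$, the map $V\otimes(\overline1-s)$ becomes zero in $\operatorname{colim}_kV\otimes\Sigma^{-k}\overline{!}(\Sigma^kI)$. By compactness, it does so at a finite stage. ∎

The second source comes from comparing with spectra. In any stable model, and for any spectrum $Y$, consider the pointed map
$$\Omega^\infty Y\to\mathrm{Map}(I,Y\otimes I)\to\mathrm{Map}(I,\overline{!}(Y\otimes I)),$$
where the second arrow sends $f$ to $\overline{!}(f)\circ\overline1$. It is adjoint to a natural transformation
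$$\kappa_Y:(\Sigma^\infty\Omega^\infty Y)\otimes I\to\overline{!}(Y\otimes I)\qquad\text{with}\qquad\varepsilon\kappa=c\otimes I.\tag{4.4}$$
If $\iota:\mathbb S\to\Sigma^\infty\Omega^\infty\mathbb S$ is induced by the point $1\in\Omega^\infty\mathbb S$, then $\kappa(\iota\otimes I)=\overline1$.

**Lemma 4.3.** *If $\mathcal C$ is $T(n)$-local with $n\ge1$, then every stable model on $\mathcal C$ has a convergent loop section.*

*Proof.* We first work in $\mathrm{Sp}_{T(n)}$ and omit the localization functor from the notation. By [C.1], the counit $c:\Sigma^\infty\Omega^\infty\mathbb S^{-1}\to\mathbb S^{-1}$ has a section $t_0$. The element $\iota-a(t_0)$ is killed by $c$, so it becomes zero in
$$\operatorname{colim}_k\Sigma^{-k}\Sigma^\infty\Omega^\infty\mathbb S^k\simeq\mathbb S.$$
Let $Z$ be a finite spectrum of type $n$. It is compact by [C.2], so $Z\otimes a^k(\iota-a(t_0))=0$ for some $k$.

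Since $\mathcal C$ is a module over $\mathrm{Sp}_{T(n)}$, we may set $t=\kappa(t_0\otimes I)$. This is a loop section by (4.4), and [A.1] gives $Z\otimes a^k(\overline1-s)=0$. Let $W$ range over a set of generators of $\mathcal C$. The mapping spectra of $\mathcal C$ are $T(n)$-local, so by [C.2] the objects $V=Z\otimes W$ also generate. Thus $t$ is convergent. ∎

## 5. Coderelictions

We can now construct coderelictions. The linear and monoidal rules come directly from the idempotent $e$. The chain rule uses the vanishing of the coderivative.

**Theorem 5.1.** *A Goodwillie model with a convergent loop section is differential.*

*Proof.* By Prop 4.1, $\varepsilon:L\to\mathrm{id}$ is invertible. Let $\eta:\mathrm{id}\to L\to{!}$ be its inverse followed by the inclusion. The linear rule holds by construction. Since $\varepsilon(1-e)=0$, the dereliction vanishes on the complement of $L$. Thus
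$$\eta\varepsilon(y)=e\cdot y.\tag{5.1}$$

For the monoidal rule, we may precompose with the split epimorphism $\varepsilon_A\otimes1_{!B}$. By (5.1), the associativity of $\mathsf m$, and the monoidality of $\varepsilon$, we compute:
$$\mathsf m(\eta_A\varepsilon_A\otimes1)=e\cdot\mathsf m=\eta_{A\otimes B}\,\varepsilon_{A\otimes B}\,\mathsf m=\eta_{A\otimes B}(\varepsilon_A\otimes\varepsilon_B).$$

For the chain rule, let $q:{!}\to\overline{!}$ be the projection and $j:\overline{!}\to{!}$ the inclusion. Let $\nu:GA\to G{!A}$ be the unit of the adjunction, so that $\delta_A=F\nu$. The adjunction identifies maps $GA\to G{!A}$ additively with endomorphisms of $!A$, and $\nu$ corresponds to $1={!}(0)+jq$. Hence $\nu$ is the sum of the constant map with value $\nu\circ0$ and the map $G(jq)\nu$. Applying $F$ gives
$$\delta_A=\nabla_{!A}\big(\delta_A\mathsf u_A\otimes{!}(jq)\delta_A\big).$$
It therefore suffices to prove that ${!}(jq)\,\delta_A\eta_A=\eta_{!A}\eta_A$.

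Consider the natural transformation
$$\theta={!}(q)\,\delta\,\eta:\ \mathrm{id}\to{!}\,\overline{!}=I\oplus L\overline{!}\oplus N\overline{!}.$$
Its component in $I$ vanishes because $\mathrm{id}$ is reduced. Its component in $N\overline{!}$ vanishes by Prop 4.1(3) and Lemma 2.1. So $\theta=e\cdot\theta$. By (5.1), the naturality of $\varepsilon$, and the comonad law, we get
$$\theta_A=\eta_{\overline{!}A}\,\varepsilon\,\theta_A=\eta_{\overline{!}A}\,q\,\eta_A.$$
Now compose with ${!}(j)$. The naturality of $\eta$ and the identity $jq\eta=\eta$ give ${!}(jq)\,\delta_A\eta_A=\eta_{!A}\eta_A$. So $\eta$ is a codereliction. ∎

Combining this with Lemmas 4.2 and 4.3, we obtain:

**Corollary 5.2.**

1. *A Goodwillie model with $\mathcal C$ compactly generated is differential if and only if the dereliction ${!}(\Sigma^{-1}I)\to\Sigma^{-1}I$ has a section.*
2. *Every Goodwillie model on a $T(n)$-local category, with $n\ge1$, is differential.*

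The construction is explicit. We have $\eta_I=e$, and by (4.2), $e$ acts on $[\Sigma^iV,{!I}]$ as $s^k$ for all large $k$. By the uniqueness of coderelictions, this limit does not depend on the convergent section we started from.

Moreover, Lemma 2.1 shows that every natural section of $\varepsilon$ lands in $L$, and so equals $\eta$. In the standard model on $\mathrm{Sp}_{T(n)}$, the codereliction is therefore the Bousfield–Kuhn section.

## 6. Free Exponential Modalities Revisited

To finish the classification, we need a Goodwillie model on every $T(n)$-local category. The **free model** on $\mathcal C$ takes $\mathcal X$ to be the ∞-category of cocommutative coalgebras in $\mathcal C$, and $F$ to be the forgetful functor. The category $\mathcal X$ is presentable and $F$ preserves colimits, so $F$ has a right adjoint [Lur18, Sec 3.1].

Pointed coalgebras are equivalent to non-counital coalgebras, by the dual of [Lur17, Prop 5.4.4.10]. Under this equivalence, $\overline{!}A$ is the cofree non-counital coalgebra on $A$. For the rest of this section, "coalgebra" means non-counital cocommutative coalgebra.

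Every object has a natural trivial (square-zero) coalgebra structure. Cofreeness then gives a natural section $\lambda:\mathrm{id}\to\overline{!}$ of $\varepsilon$, which is the familiar construction of the codereliction for free exponential modalities [Lem21]. In particular, the free model always has the loop section $\lambda_{\Sigma^{-1}I}$. Taking $\mathcal C=\mathrm{Sp}$ shows that the Goodwillie condition cannot be dropped from Thm 3.1.

We will use the following formal observation. See [Che24] for related results on the costabilization of coalgebras.

**Lemma 6.1.** *Let $M$ and $Y$ be coalgebras in a symmetric monoidal ∞-category. Suppose that $\mathrm{Map}(M,Y^{\otimes j})$ is contractible for all $j\ge2$. Then the forgetful map $\mathrm{Map}_{\mathrm{coalg}}(M,Y)\to\mathrm{Map}(M,Y)$ is an equivalence.*

*Proof.* Pass to the opposite category and embed it in presheaves with Day convolution, enlarging the universe if necessary. Then $M$ and $Y$ are non-unital commutative algebras, and $\mathrm{Map}(Y^{\otimes j},M)$ is contractible for $j\ge2$.

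The free algebra monad is $S(W)=\coprod_{j\ge1}(W^{\otimes j})_{h\Sigma_j}$. So $S^m(Y)$ is the coproduct of $Y$ with colimits of objects $Y^{\otimes j}$ for $j\ge2$. Hence restriction along the unit is an equivalence $\mathrm{Map}(S^mY,M)\to\mathrm{Map}(Y,M)$.

By the bar resolution, the space of algebra maps $Y\to M$ is the totalization of $\mathrm{Map}(S^\bullet Y,M)$. The codegeneracies are induced by units, so they are equivalences. This cosimplicial space is therefore constant, and its totalization is $\mathrm{Map}(Y,M)$. ∎

**Theorem 6.2.** *If $\mathcal C$ is $T(n)$-local with $n\ge0$, then the free model on $\mathcal C$ is a differential Goodwillie model.*

*Proof.* We first find a convergent loop section. For $n\ge1$, this is Lemma 4.3.

For $n=0$, take $t=\lambda_{\Sigma^{-1}I}$. By [A.1], we have $s=\lambda_I$ and $a(s)=\lambda_{\Sigma I}$. The map $\overline1:I\to\overline{!}I$ is a coalgebra map out of the reduced chains on $S^0$. The forgetful functor preserves colimits, so $a(\overline1):\Sigma I\to\overline{!}(\Sigma I)$ is a coalgebra map out of the reduced chains on $S^1$. Rationally, this coalgebra is trivial: dually, the rational cochain algebra of $S^1$ is free on a class of degree one, and hence square-zero. Since $\varepsilon(a(\overline1))=1$, cofreeness gives $a(\overline1)=\lambda_{\Sigma I}$. Thus $a(\overline1-s)=0$, and $t$ is convergent.

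Now write $\overline{!}=L\oplus N$ as in Prop 4.1. Let $M$ be any stable endofunctor. Give it the trivial coalgebra structure in $\mathrm{Fun}(\mathcal C,\mathcal C)$, with the pointwise tensor product. By [A.3], we have $P^1(\overline{!}^{\,\otimes j})=0$ for $j\ge2$. So $\mathrm{Map}(M,\overline{!}^{\,\otimes j})$ is contractible by Lemma 2.1. Similarly, $\mathrm{Map}(M,N)$ is contractible by Prop 4.1(3). Lemma 6.1 and cofreeness then give
$$\mathrm{Map}(M,L)\simeq\mathrm{Map}(M,\overline{!})\simeq\mathrm{Map}_{\mathrm{coalg}}(M,\overline{!})\simeq\mathrm{Map}(M,\mathrm{id}),$$
and the composite is induced by $\varepsilon$. Both $L$ and $\mathrm{id}$ are stable, so $\varepsilon:L\to\mathrm{id}$ is invertible by the Yoneda lemma. Thus the model is Goodwillie by Prop 4.1, and it is differential by Thm 5.1. ∎

The case $n=0$ gives a converse to Cor 3.2. The derived ∞-category of a commutative ring underlies a differential Goodwillie model exactly when the ring is a $\mathbb Q$-algebra.

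## 7. Chromatic Differential Linear Categories

It remains to pass from Tate vanishing to $T(n)$-locality. The next result is close to the bounded bootstrap theorem of [CSY21]. The extra point is that compactness supplies the required bound on the height.

**Proposition 7.1.** *If $\mathcal C$ is $p$-local, compactly generated and 1-semiadditive, then the canonical symmetric monoidal functor*
$$\Lambda:\mathcal C\to\prod_{n\ge0}\mathrm{Sp}_{T(n)}\otimes\mathcal C$$
*is an equivalence.*

*Proof.* Let $V$ be compact, and give it the trivial action of $C_p$. The composite $V_{hC_p}\to V^{hC_p}\to V$ is $\mathrm{tr}\otimes V$, where $\mathrm{tr}:\Sigma^\infty_+BC_p\to\mathbb S$ is the transfer. The first map is invertible and the second has a section, so $\mathrm{tr}\otimes V$ has a section. By compactness, this section factors through a finite skeleton, say of dimension $d$. Let $f:Y\to\mathbb S$ be the restriction of $\mathrm{tr}$ to this skeleton. Then $f\otimes V$ is a split epimorphism, and hence so is $f^{\otimes k}\otimes V$ for every $k$.

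The map $f$ has degree $p$ on the bottom cell. If $2(p^j-1)>d$, or if $j=\infty$, the Atiyah–Hirzebruch spectral sequence shows that $K(j)^0(Y)$ is detected on the bottom cell. So $K(j)_*f=0$ for these $j$. Choose a finite spectrum $Z$ of type $m\ge1$ with $2(p^m-1)>d$. By [C.3], $f^{\otimes k}\otimes Z$ is null for some $k$. Thus $f^{\otimes k}\otimes Z\otimes V$ is a null split epimorphism, and so $Z\otimes V=0$.

Hence every compact object lies in one of the increasing subcategories $L_n^f\mathrm{Sp}\otimes\mathcal C$, and it is compact there. By [C.5], $\Lambda$ restricts to an equivalence from this subcategory to the product of the factors of height at most $n$. The other components of $\Lambda$ vanish on it.

It follows that $\Lambda$ is fully faithful on compact objects and sends them to compact objects. Their images generate the product, because each factor is a localization of $\mathcal C$. Since $\Lambda$ preserves colimits, it is an equivalence. ∎

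We can now prove the main result.

**Theorem 7.2.** *Let $\mathcal C$ be a stable presentably symmetric monoidal ∞-category which is $p$-local and compactly generated. The following are equivalent:*

1. *$\mathcal C$ underlies a differential Goodwillie model;*
2. *the free model on $\mathcal C$ is a Goodwillie model;*
3. *$\mathcal C$ is 1-semiadditive;*
4. *$\mathcal C$ is ∞-semiadditive;*
5. *$\mathcal C$ is equivalent, as a symmetric monoidal ∞-category, to a product $\prod_{n\ge0}\mathcal C_n$ with $\mathcal C_n$ being $T(n)$-local.*

*If these conditions hold and $\mathcal C$ has no non-zero rational object, then every Goodwillie model on $\mathcal C$ is differential.*

*Proof.* Thm 3.1 gives (1) ⇒ (3), and Prop 7.1 gives (3) ⇒ (5). By [C.4] we have (5) ⇒ (4), and (4) ⇒ (3) holds by definition. The free model on a product is the product of the free models, so Thm 6.2 gives (5) ⇒ (2). The free model always has a loop section, so Cor 5.2(1) gives (2) ⇒ (1).

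For the last claim, we have $\mathcal C_0=0$. By [C.1], the map
$$c\otimes I:(\Sigma^\infty\Omega^\infty\mathbb S^{-1})\otimes I\to\Sigma^{-1}I$$
has a section in each factor, and hence in $\mathcal C$. By (4.4), every stable model on $\mathcal C$ then has a loop section. We conclude by Cor 5.2(1). ∎

For the standard models on localizations at ring spectra, no compactness assumption is needed.

**Corollary 7.3.** *Let $E$ be a non-zero $p$-local homotopy ring spectrum. The homotopy category of $E$-local spectra, with the modality $L_E\Sigma^\infty_+\Omega^\infty$, is a differential linear category if and only if*
$$\mathrm{Sp}_{K(n)}\subseteq\mathrm{Sp}_E\subseteq\mathrm{Sp}_{T(n)}\qquad\text{for some }n\ge1.$$

*Proof.* If the inclusions hold, then $\mathrm{Sp}_E$ is $T(n)$-local and Cor 5.2(2) applies. Conversely, if the model is differential, then Thm 3.1 and [C.6] give the inclusions for some $n\ge0$. If $n=0$, then $\Omega^\infty\Sigma^{-1}H\mathbb Q$ is contractible. So $\overline{!}(\Sigma^{-1}I)=0$, and there is no loop section. ∎

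The case $n=0$ of this proof shows that rational objects must be excluded in the last claim of Thm 7.2. For $n\ge1$, the coKleisli category of the standard model is a Cartesian differential category [BCS09]. Its maps are all homotopy classes of continuous maps $\Omega^\infty A\to\Omega^\infty B$, for $E$-local spectra $A$ and $B$. So in these models every continuous map has a derivative, and these derivatives obey the usual rules of calculus.

We end with the role of compact generation. It is not used in Thm 3.1, Cor 5.2(2) or Thm 6.2. It cannot be removed from the implication (4) ⇒ (5) of Thm 7.2, since Yuan [Yua24] showed that a stable ∞-semiadditive category of semiadditive height one need not be $T(1)$-local. We leave open whether, without compact generation, every Goodwillie model on a $p$-complete 1-semiadditive category is differential.
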